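\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eu}{\overline{\mathcal E}}
\newcommand{\El}{\underline{\mathcal E}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Threshold asymptotics for the Iwatsuka Hamiltonian]{A short proof of the threshold asymptotics for the Iwatsuka Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Iwatsuka Hamiltonian $H_0$ with an increasing magnetic field, perturbed by a non-negative potential $V$ of power-like decay. Miranda and Popoff found the asymptotics of the spectral shift function of the pair $(H_0\pm V,H_0)$ at the thresholds. We give a short proof of their theorem, under weaker hypotheses. It needs no quasi-modes, no estimate of a principal value and no pseudodifferential calculus. As by-products we recover their boundedness criterion at the thresholds and their expansion of the band functions.
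\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting and earlier work}
Let $b$ be a magnetic field on the plane which depends on the first coordinate alone, and put $a(x):=\int_0^xb(t)\,\rd t$. The Iwatsuka Hamiltonian is the operator
$$H_0:=-\partial_x^2+(-i\partial_y-a(x))^2\quad\text{in }L^2(\R^2).$$
Throughout the article,
\begin{equation}\label{b}
b\in C^\infty(\R)\text{ is increasing},\qquad \lim_{x\to\pm\infty}b(x)=b_\pm,\qquad 0<b_-<b_+<\infty.
\end{equation}

\emph{Fiber decomposition.} The unitary Fourier transform in $y$ turns $H_0$ into the direct integral of the operators
$$h(k):=-\partial_x^2+(a(x)-k)^2,\qquad k\in\R.$$
We take the following facts from \cite{Iw}. The spectrum of $h(k)$ consists of simple eigenvalues $E_1(k)<E_2(k)<\cdots$, which are analytic in $k$. Each band function $E_l$ lies between $\El_l:=(2l-1)b_-$ and $\Eu_l:=(2l-1)b_+$, and tends to these values as $k\to-\infty$ and $k\to+\infty$ respectively. The numbers $\El_l$ and $\Eu_l$ are the \emph{thresholds}.

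A decaying potential $V$ produces eigenvalues in the gaps of $\sigma(H_0)$. Their accumulation was studied in \cite{Ra} for a constant field and in \cite{Sh,Mi} for Iwatsuka fields. Inside the continuous spectrum the counting function is replaced by the spectral shift function (SSF). Its singularities were determined by Bruneau and Miranda \cite{BM} for a constant field in a half-plane, and by Miranda and Popoff \cite{MP} for $H_0$; see also the account in \cite{MP2}.

\subsection{Description of the results and of the method}
Our purpose is to reprove the main result of \cite{MP}, the threshold asymptotics of the SSF (Theorem 4.4 there, Theorem \ref{main} below). The original proof expands $E_n$, $E_n'$ and $E_n''$ by means of quasi-modes. It then estimates an operator-valued principal value, and reduces the problem to pseudodifferential operators, to which the Weyl law of \cite{DR} is applied.

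As in \cite{BM,MP}, we start from Pushnitski's formula and isolate one band. The three steps above are then replaced as follows.
\begin{enumerate}
\item Only the order of magnitude of $E_n'$ is needed. It can be read off an identity whose integrand is non-negative (Lemma \ref{band}).
\item The principal value disappears on the orthogonal complement of one vector (Proposition \ref{red}). Removing in addition some Taylor coefficients makes all the low frequencies negligible at once (Lemma \ref{low}).
\item The high frequencies give a compression of the multiplication by $V$, whose eigenvalues are counted by Chebyshev's inequality (Lemma \ref{high}).
\end{enumerate}

Each of these tools has a history. The identity in (1) is a variant of the computations by which the monotonicity of the bands is proved in \cite{Iw,MaP}. Removing one vector to cancel a singularity is familiar from weak coupling problems \cite{Si}, and bounding eigenvalues by piecewise polynomial approximation is the method of \cite{BS}. Controlling a compression by the Hilbert--Schmidt norm of the off-diagonal block is the idea behind the Szeg\H o type theorems of \cite{LS}. What is new here is their use for this problem.

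Section \ref{s2} deals with the band functions. The results on the SSF are stated in Section \ref{s3} and proved in Sections \ref{s4} and \ref{s5}. Subsections \ref{s22} and \ref{s54} give short proofs of Theorems 2.2 and 4.3 of \cite{MP}; the main theorem does not depend on them. No result of \cite{MP} or \cite{BM} is used.

The positive constants $c,C$ may depend on $b$, $V$ and the band index, but not on the frequency or the energy. We write $F\asymp G$ for $cG\le F\le CG$, and $\langle x,y\rangle:=(1+x^2+y^2)^{1/2}$, $\langle x\rangle:=\langle x,0\rangle$.

\section{Behavior of the band functions}\label{s2}
Set $x_k:=a^{-1}(k)$ and $b_k:=b(x_k)$. Then $|x_k|\asymp|k|$ and $|a(x)-k|\asymp|x-x_k|$. Once a band is fixed, $u_k$ denotes its real normalized eigenfunction, chosen smooth in $k$. For the results on the SSF we assume that, for some $M>0$,
\begin{equation}\label{bM}
b'(x)\asymp x^{-M-1}\quad\text{for large positive }x.
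\end{equation}

\subsection{Basic estimates}
\begin{lemma}\label{band}
Fix a band $l$. For all $k\in\R$:
\begin{enumerate}
\item[(a)] $\int e^{2|x-x_k|}u_k^2\,\rd x\le C$;
\item[(b)] $\|\partial_k^ju_k\|\le C_j$ for every $j\ge0$;
\item[(c)] $E_l'(k)>0$.
\end{enumerate}
If \eqref{bM} holds, then moreover
\begin{equation}\label{slope}
E_l'(k)\asymp k^{-M-1},\qquad \Eu_l-E_l(k)\asymp k^{-M},\qquad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_k$ and $W=(a-k)^2$; primes on $u$ are $x$-derivatives.

(a) This is Agmon's argument. Let $f=\exp\min(|x-x_k|,j)$. Multiplying the eigenvalue equation by $f^2u$ and integrating gives
$$\int(W-E_l)f^2u^2\le\int f'^2u^2\le\int f^2u^2.$$
We have $W-E_l\ge2$ outside an interval of fixed length centered at $x_k$. Hence $\int f^2u^2\le C$, and we let $j\to\infty$.

(b) The distance from $E_l(k)$ to the other eigenvalues is continuous, positive, and has positive limits at $\pm\infty$. It is thus at least $2d$ for some $d>0$. Let $\Gamma_k$ be the circle $|z-E_l(k)|=d$. Since $\|(a-k)\varphi\|^2\le\langle h(k)\varphi,\varphi\rangle$, the operators $(h(k)-z)^{-1}$ and $(a-k)(h(k)-z)^{-1}$ are bounded uniformly in $k$ and $z\in\Gamma_k$. Now $h(k+\zeta)=h(k)-2\zeta(a-k)+\zeta^2$. A Neumann series therefore gives $r>0$, independent of $k$, such that
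\begin{equation}\label{res}
\|(h(k+\zeta)-z)^{-1}\|\le C,\qquad z\in\Gamma_k,\quad \zeta\in\mathbb C,\quad|\zeta|<r.
\end{equation}
The Riesz projection $P(k+\zeta)$ associated with $\Gamma_k$ is then holomorphic and uniformly bounded for $|\zeta|<r$. Cauchy's inequalities give $\|P^{(j)}(k)\|\le C_j$. Since $u_k$ is real and normalized, $\partial_ku_k=P'(k)u_k$, and (b) follows by induction.

(c) The function $u'^2+(E_l-W)u^2$ and its derivative $-2b(a-k)u^2$ are both integrable, so $\int b(a-k)u^2=0$. The Feynman--Hellmann formula $E_l'=-2\int(a-k)u^2$ can therefore be written
\begin{equation}\label{virial}
E_l'(k)=\frac2{b_k}\int\big(b(x)-b_k\big)\big(a(x)-k\big)u(x)^2\,\rd x.
\end{equation}
The integrand is non-negative. It does not vanish identically, because $b$ is not constant and the zeros of $u$ are isolated.

Assume \eqref{bM} and let $k$ be large. For $|x-x_k|\le x_k/2$ the integrand of \eqref{virial} is $\asymp k^{-M-1}(x-x_k)^2u^2$. By (a), the remaining $x$ contribute $O(e^{-ck})$, both to \eqref{virial} and to $\int(x-x_k)^2u^2$. This last integral is $\asymp1$, by (a) and Heisenberg's inequality, since $\|u'\|^2\le\Eu_l$. This proves the first estimate in \eqref{slope} for large $k$, hence for $k\ge1$ by (c). The second follows by integration.
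\end{proof}

\subsection{The expansion at infinity}\label{s22}
This subsection is not used later. Write $b_k':=b'(x_k)$, $b_k'':=b''(x_k)$, $\Lambda_n:=2n-1$ and $\gamma_n:=\frac14(2n^2-2n+1)$. The next statement contains \cite[Theorem 2.2]{MP}: its hypotheses are weaker and its remainder is no larger.

\begin{theorem}\label{expansion}
Suppose that $b'\to0$, $b''=O(b')$ and $b'''\to0$ at $+\infty$. Let $0<\sigma<1/b_+$ and $\tau:=\frac{b_-}8(1/b_+-\sigma)^2$, and put
$\epsilon(k):=(b_k')^2+\sup_{x>\sigma k}|b'''(x)|+e^{-\tau k^2}$. Then, as $k\to+\infty$,
$$E_n(k)=\Lambda_nb_k+\gamma_n\frac{b_k''}{b_k}+O(\epsilon),\quad E_n'(k)=\Lambda_n\frac{b_k'}{b_k}+O(\epsilon),\quad E_n''(k)=\Lambda_n\frac{b_k''}{b_k^2}+O(\epsilon).$$
\end{theorem}

\begin{proof}
By \eqref{res}, $E_n(k+\zeta)$ extends holomorphically to $|\zeta|<r$, as the eigenvalue of $h(k+\zeta)$ inside $\Gamma_k$. By Cauchy's inequalities it suffices to prove that, uniformly in this disc,
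\begin{equation}\label{cplx}
E_n(k+\zeta)=\Lambda_nb_k+\gamma_n\frac{b_k''}{b_k}+\Lambda_n\frac{b_k'}{b_k}\zeta+\Lambda_n\frac{b_k''}{2b_k^2}\zeta^2+O(\epsilon).
\end{equation}
Put $s=x-x_k$, $q=a(x)-k-b_ks$ and $q_0=b_k's^2/2+b_k''s^3/6$. Then $|q|\le b_+|s|$ and
$$|q-q_0|\le C\epsilon\,\langle s\rangle^4e^{b_-s^2/8}.$$
For $x>\sigma k$ this is Taylor's formula. For $x\le\sigma k$ it holds because $|q-q_0|\le C\langle s\rangle^3$ and $b_-s^2/8\ge\tau k^2$. Also $|q_0|\le C\epsilon^{1/2}\langle s\rangle^3$.

Let $\psi_0$ be the real normalized eigenfunction of $-\partial_s^2+b_k^2s^2$ with eigenvalue $\mu:=\Lambda_nb_k$. It is entire, and we set $\psi(s):=\psi_0(s-\zeta/b_k)$. Then $|\psi|\le Ce^{-b_-s^2/3}$, and $\int\psi^2=1$ by a shift of contour. With $h=h(k+\zeta)$,
$$f:=(h-\mu)\psi=\big(2(b_ks-\zeta)q+q^2\big)\psi,\qquad\text{so}\quad\|f\|=O(\epsilon^{1/2}).$$
For large $k$ we have $|\mu-E_n(k)|<d/2$. Integrating the identity $(h-z)^{-1}\psi=(\mu-z)^{-1}\big(\psi-(h-z)^{-1}f\big)$ over $\Gamma_k$ gives $\varphi:=P(k+\zeta)\psi=\psi+O(\|f\|)$. Since $h$ is symmetric for the bilinear pairing, $(E_n(k+\zeta)-\mu)\int\varphi\psi=\int\varphi f$. Therefore
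$$E_n(k+\zeta)-\mu=\int\psi f+O(\epsilon)=2\int(b_ks-\zeta)\,q_0\,\psi^2\,\rd s+O(\epsilon).$$
Shift the contour by $\zeta/b_k$. The moments $\int s^2\psi_0^2=\Lambda_n/(2b_k)$ and $\int s^4\psi_0^2=3\gamma_n/b_k^2$, with the vanishing of the odd ones, give \eqref{cplx}.
\end{proof}

\section{The spectral shift function}\label{s3}
Let $V$ be a measurable function such that
\begin{equation}\label{V}
0\le V(x,y)\le C\langle x,y\rangle^{-m},\qquad m>2,
\end{equation}
and set $H_\pm:=H_0\pm V$. By the diamagnetic inequality $V^{1/2}(H_0+1)^{-1}$ is Hilbert--Schmidt. Hence the SSF $\xi(\cdot\,;H_\pm,H_0)$, normalized to vanish near $-\infty$, is defined almost everywhere \cite{Ya}.

For a compact self-adjoint operator $X$ and $t>0$, let $n_\pm(t;X)$ be the number of eigenvalues of $\pm X$ larger than $t$. Put $T(z):=V^{1/2}(H_0-z)^{-1}V^{1/2}$. Pushnitski's theorem \cite[Theorem 1.2]{Pu} states that for almost every $E$
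\begin{equation}\label{push}
\xi(E;H_\pm,H_0)=\pm\frac1\pi\int_\R n_\mp\big(1;\re T(E+i0)+t\im T(E+i0)\big)\frac{\rd t}{1+t^2}.
\end{equation}
By Lemma \ref{lap} below, the right side makes sense at every $E$ which is not a threshold. As in \cite{MP}, $\xi$ denotes this representative. We fix $n$ and keep the standing assumption of \cite[Section 4]{MP}:
\begin{equation}\label{iso}
\Eu_n\ne\El_l\quad\text{for all }l\ge1.
\end{equation}

The singularity of $\xi$ is described by the volume function
$$N_0(\lambda):=\frac1{2\pi}\operatorname{vol}\{(x,y):\ x>0,\ V(x,y)>\lambda\}.$$
For the main theorem we suppose that
\begin{gather}
V\in C^1(\R^2),\qquad|\nabla V(x,y)|\le C\langle x,y\rangle^{-m-1},\label{dV}\\
N_0(\lambda)\ge c\lambda^{-2/m}\quad\text{for small }\lambda>0,\label{N1}\\
\lim_{\delta\downarrow0}\limsup_{\lambda\downarrow0}\lambda^{2/m}\big(N_0((1-\delta)\lambda)-N_0((1+\delta)\lambda)\big)=0.\label{N2}
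\end{gather}

\begin{theorem}\label{main}
Let $b$ satisfy \eqref{b}, \eqref{bM} and \eqref{iso}, and let $V$ satisfy \eqref{V} and \eqref{dV}--\eqref{N2}. If $M>m$, then
$$\xi(\Eu_n\pm\lambda;H_\pm,H_0)=\pm b_+N_0(\lambda)(1+o(1)),\qquad\lambda\downarrow0.$$
\end{theorem}

\begin{remark}
In \cite[Theorem 4.4]{MP} it is assumed that $b_+-b(x)=x^{-M}$ for large $x$, and that the derivatives of $V$ of all orders obey symbol estimates. These conditions imply \eqref{bM} and \eqref{dV}; the other hypotheses are the same.
\end{remark}

When $V$ decays fast compared with $b_+-b$, there is no singularity.

\begin{theorem}\label{bdd}
Assume \eqref{b}, \eqref{bM}, \eqref{V} and \eqref{iso}, with $m>M+2$. Then $\xi(E;H_\pm,H_0)=O(1)$ as $E\to\Eu_n$ from either side.
\end{theorem}

\section{Boundary values of the resolvent and a reduction}\label{s4}
In this section we assume \eqref{b}, \eqref{V} and \eqref{iso}. For a given band $l$ set
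$$e_k(x,y):=(2\pi)^{-1/2}e^{iky}u_k(x),\qquad g_k:=V^{1/2}e_k.$$
These vectors satisfy
\begin{equation}\label{g}
\|g_k\|^2\le C\langle k\rangle^{1-m},\qquad\|g_k-g_{k'}\|^2\le C|k-k'|.
\end{equation}
The first bound follows from $\int V\,\rd y\le C\langle x\rangle^{1-m}\le C\langle k\rangle^{1-m}\langle x-x_k\rangle^{m-1}$ and Lemma \ref{band}(a). For the second, Lemma \ref{band}(b) gives $\|e_k-e_{k'}\|_{L^2(\R_x)}\le C\min(1,|k-k'|\langle y\rangle)$. We then use $V\le C\langle y\rangle^{-2}$ and $\int\min(y^{-2},t^2)\,\rd y=4|t|$.

By the fiber decomposition, the contribution of the band $l$ to $T(z)$ is
$$T_l(z):=\int_\R\frac{\pr{g_k}}{E_l(k)-z}\,\rd k.$$

\begin{lemma}\label{lap}
If $E$ is not a threshold, the norm limit $T(E+i0)$ exists, and the rank of $\im T(E+i0)$ is at most the number of bands containing $E$. Moreover, $(T-T_n)(E+i0)$ is compact and norm continuous for $E$ in a full neighborhood of $\Eu_n$.
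\end{lemma}

\begin{proof}
Fix $E$. The bands which stay away from $E$ contribute together a compact operator, holomorphic near $E$ and self-adjoint for real $z$. Finitely many bands remain. Suppose that $E=E_l(k_0)$. The part $|k-k_0|>1$ of $T_l(z)$ is again holomorphic near $E$ and self-adjoint for real $z$. In the other part we take $E_l(k)$ as the variable, which Lemma \ref{band}(c) allows. We obtain a Cauchy integral whose density is H\"older continuous in trace norm, by \eqref{g}. By the Plemelj--Privalov theorem it extends continuously from the upper half-plane to the real points near $E$, with imaginary part $\pi\pr{g_{k_0}}/E_l'(k_0)$ at $E$. The last assertion follows because, by \eqref{iso}, $\Eu_n$ is not an endpoint of any band $l\ne n$.
\end{proof}

From now on $u_k$, $e_k$ and $g_k$ refer to the band $n$. The next proposition bounds the effect of the frequencies $k\le K$ by the cost of approximating the curve $k\mapsto g_k$ by a subspace.

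\begin{proposition}\label{red}
Let $\delta\in(0,1)$, and let $E\ne\Eu_n$ be close enough to $\Eu_n$, depending on $\delta$. Let $K\in(1,\infty]$ be such that $E_n(k)-E$ stays away from zero for $k>K$, and let $L\subset L^2(\R^2)$ be a subspace of finite dimension. Put
$$A:=\int_K^\infty\frac{\pr{g_k}}{E_n(k)-E}\,\rd k,\qquad\Delta:=1+\dim L+\int_1^K\frac{\dist(g_k,L)^2}{|E_n(k)-E|}\,\rd k.$$
Then, with $C_\delta$ independent of $E$, $K$ and $L$,
$$n_\mp(1+\delta;A)-C_\delta\Delta\le\pm\xi(E;H_\pm,H_0)\le n_\mp(1-\delta;A)+C_\delta\Delta.$$
\end{proposition}

\begin{proof}
We may assume $\Delta<\infty$. A perturbation of rank $j$ changes $n_\pm$ by at most $j$. So \eqref{push} and Lemma \ref{lap} give
$$\pm\xi(E;H_\pm,H_0)=n_\mp(1;\re T(E+i0))+O(1).$$
Write $\re T(E+i0)=A+B+B'$, where $B':=\re(T-T_n)(E+i0)$. By the continuity in Lemma \ref{lap}, $n_\pm(\delta/2;B')\le C_\delta$.

Let $Q$ be the orthogonal projection onto $L^\perp$, so that $\|Qg_k\|=\dist(g_k,L)$. Since $|E_n(k)-z|\ge|E_n(k)-E|$ when $\re z=E$, dominated convergence gives
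$$QBQ=\int_{-\infty}^K\frac{\pr{Qg_k}}{E_n(k)-E}\,\rd k,$$
an absolutely convergent integral with trace norm $\|QBQ\|_1\le C\Delta$. Here the part $k<1$ is $O(1)$ by \eqref{g}, as its denominator stays away from zero. By the min-max principle,
$$n_\pm(\delta/2;B)\le\dim L+2\delta^{-1}\|QBQ\|_1\le C_\delta\Delta.$$
We conclude by Weyl's inequality $n_\pm(s+t;X+Y)\le n_\pm(s;X)+n_\pm(t;Y)$.
\end{proof}

\section{Proof of the threshold behavior of the spectral shift function}\label{s5}
Up to Subsection \ref{s53} we work under the hypotheses of Theorem \ref{main}, with $E=\Eu_n\pm\lambda$ and $\lambda$ small. Since $M>m$, we can fix $\eta\in(0,\frac1{4m})$ with $(1-2\eta)M>m$. Set
$$R:=\lambda^{-1/m},\qquad K:=R^{1-2\eta}.$$
The expected main term has size $R^2$. By \eqref{slope}, $\Eu_n-E_n(K)=o(\lambda)$. Hence
\begin{equation}\label{flat}
E_n(k)-E=\mp\lambda(1+o(1))\quad\text{uniformly for }k\ge K,
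\end{equation}
and Proposition \ref{red} applies. If $E<\Eu_n$, we define $k_0$ by $E_n(k_0)=E$. Then $k_0^{-M}\asymp\lambda$ and $1<k_0<K$.

\subsection{Low frequencies}
\begin{lemma}\label{low}
The subspace $L$ can be chosen so that $\Delta=O(R^{2-\eta})$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\{|y|\le R\}$, and fix an integer $N\ge m/(2\eta)$. By $V\le C\langle y\rangle^{-m}$ and Lemma \ref{band}(b),
$$\|(1-\chi)g_k\|^2\le CR^{1-m},\qquad\|\partial_k^N(\chi g_k)\|\le CR^N.$$
Cover $[1,K]$ by $O(KR^{1+\eta})$ intervals of length $R^{-1-\eta}$. On each of them, $\chi g_k$ differs from its Taylor polynomial of degree $N-1$ at the left endpoint by $O(R^{-\eta N})=O(R^{-m/2})$ in norm. Let $L$ be spanned by the coefficients of all these polynomials, together with $g_{k_0}$ if $E<\Eu_n$. Then
$$\dim L=O(R^{2-\eta}),\qquad\dist(g_k,L)^2\le CR^{1-m}\quad\text{for }1\le k\le K.$$

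If $E>\Eu_n$, then $|E_n(k)-E|\ge\lambda=R^{-m}$, and the integral in $\Delta$ is $O(KR)$.

If $E<\Eu_n$, we also have $\dist(g_k,L)^2\le C|k-k_0|$ by \eqref{g}. By \eqref{slope}, $E_n'\ge c\lambda/k_0$ on $[1,2k_0]$. Since $E_n$ is increasing, it follows that
$$|E_n(k)-E|\ge c\lambda\min\Big(1,\frac{|k-k_0|}{k_0}\Big)\ge c\lambda\frac{|k-k_0|}K,\qquad1\le k\le K.$$
The integral in $\Delta$ is therefore at most
$$CKR^m\int_0^K\frac{\min(R^{1-m},t)}t\,\rd t=O(KR\log R)=O(R^{2-\eta}).\qedhere$$
\end{proof}

\subsection{High frequencies}
Define
$$G:=\int_K^\infty\pr{g_k}\,\rd k,\qquad w(t):=\frac1{2\pi}\iint_{\{x>x_K,\ V>t\}}b(x)\,\rd x\,\rd y.$$

\begin{lemma}\label{high}
For $0<2s<t$,
$$w(t+2s)-Cs^{-2}K^{1-2m}\le n_+(t;G)\le w(t-2s)+Cs^{-2}K^{1-2m}.$$
\end{lemma}

\begin{proof}
The map $U\varphi:=\int_K^\infty\varphi(k)e_k\,\rd k$ is an isometry from $L^2(K,\infty)$ into $L^2(\R^2)$. Let $\Pi:=UU^*$. Since $G=V^{1/2}\Pi V^{1/2}$, the non-zero eigenvalues of $G$ are those of the compact operator $\Pi V\Pi$. Choose an orthonormal basis $(\psi_j)$ of the range of $\Pi$ with $\Pi V\psi_j=t_j\psi_j$. Computing the squared Hilbert--Schmidt norms of $\one_{\{V>t\}}U$ and $(1-\Pi)VU$ in two ways, we get
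\begin{align*}
\nu(t)&:=\sum_j\|\one_{\{V>t\}}\psi_j\|^2=\int_K^\infty\|\one_{\{V>t\}}e_k\|^2\,\rd k,\\
D&:=\sum_j\|(V-t_j)\psi_j\|^2=\int_K^\infty\|(1-\Pi)Ve_k\|^2\,\rd k.
\end{align*}

\emph{Step 1: $D\le CK^{1-2m}$.} Put $v_k(y):=V(x_k,y)$. By \eqref{dV} and the mean value theorem, $|V-v_k|\le C\langle x-x_k\rangle^{m+2}\langle x_k,y\rangle^{-m-1}$. With Lemma \ref{band}(a), \eqref{dV} and \eqref{V}, this gives for $k\ge1$
\begin{equation}\label{freeze}
\|(V-v_k)e_k\|^2+\|\partial_yv_k\|_{L^2(\R)}^2\le Ck^{-2m-1},\qquad\|v_k\|_{L^2(\R)}^2\le Ck^{1-2m}.
\end{equation}
It remains to estimate $(1-\Pi)v_ke_k$. The Fourier transform in $y$ of $v_ke_k$, at the frequency $k'$, is $(2\pi)^{-1/2}\hat v_k(k'-k)u_k$. In this fiber $\Pi$ acts as the projection onto $u_{k'}$ if $k'>K$, and as zero otherwise. Let $k>K+1$. In both cases $1-\Pi$ sends $u_k$ to a vector of norm at most $C|k-k'|$: in the first by Lemma \ref{band}(b), in the second because $|k-k'|>1$. By Plancherel's theorem,
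$$\|(1-\Pi)v_ke_k\|^2\le C\|\partial_yv_k\|^2_{L^2(\R)}.$$
For $K<k\le K+1$ we simply bound the left side by $\|v_k\|_{L^2(\R)}^2$. Integration in $k$ proves the claim.

\emph{Step 2: counting.} For all real $p,q,t$ and $s>0$,
$$\one_{\{p>t\}}\le\one_{\{q>t-s\}}+s^{-2}(p-q)^2.$$
Apply this to the pair $t_j$, $V(x,y)$, in both orders. Integrate against $|\psi_j|^2$ and sum over $j$. We obtain
$$\nu(t+s)-s^{-2}D\le n_+(t;G)\le\nu(t-s)+s^{-2}D.$$
Apply it next to the pair $V(x,y)$, $v_k(y)$, in both orders, and integrate against $|e_k|^2\,\rd x\,\rd y\,\rd k$ over $k>K$. The substitution $k=a(x)$ shows that $\int_K^\infty\|\one_{\{v_k>t\}}e_k\|^2\,\rd k=w(t)$. Hence, by \eqref{freeze}, for every $t>s$,
$$w(t+s)-Cs^{-2}K^{-2m}\le\nu(t)\le w(t-s)+Cs^{-2}K^{-2m}.$$
Combining the last two displays proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s53}
Fix $\delta\in(0,1/5)$. By \eqref{flat}, for small $\lambda$,
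$$\frac G{(1+\delta)\lambda}\le\mp A\le\frac G{(1-\delta)\lambda}.$$
Proposition \ref{red} and Lemma \ref{low} then give
$$n_+((1+3\delta)\lambda;G)-o(R^2)\le\pm\xi(E;H_\pm,H_0)\le n_+((1-2\delta)\lambda;G)+o(R^2).$$
We apply Lemma \ref{high} with $s=\delta\lambda$. Its remainder is $O(KR^{4\eta m})=o(R^2)$, because $4\eta m<1$. Furthermore, for $t\asymp\lambda$ the set $\{V>t\}$ lies in a disc of radius $CR$, so that
$$0\le b_+N_0(t)-w(t)\le Cx_KR+C(b_+-b(x_K))R^2=o(R^2).$$
Altogether,
$$b_+N_0((1+5\delta)\lambda)-o(R^2)\le\pm\xi(E;H_\pm,H_0)\le b_+N_0((1-5\delta)\lambda)+o(R^2).$$
Let $\lambda\downarrow0$ and then $\delta\downarrow0$. By \eqref{N2}, $\pm\xi(E;H_\pm,H_0)-b_+N_0(\lambda)=o(\lambda^{-2/m})$, and \eqref{N1} finishes the proof.\qed

\subsection{Proof of Theorem \ref{bdd}}\label{s54}
We use Proposition \ref{red} with $K=\infty$, so that $A=0$. It is enough to find $L$ with $\Delta=O(1)$.

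If $E>\Eu_n$, take $L=\{0\}$. By \eqref{slope}, $|E_n(k)-E|\ge ck^{-M}$ for $k\ge1$. By \eqref{g}, the integral in $\Delta$ is at most $C\int_1^\infty k^{M+1-m}\,\rd k$, which is finite.

If $E=E_n(k_0)$, take $L=\mathbb Cg_{k_0}$. The same lower bound holds for $k\ge1$ outside $[k_0/2,2k_0]$, as we see by integrating $E_n'$ over $[k,2k]$ or $[k/2,k]$. By \eqref{slope} and \eqref{g}, the interval $[k_0/2,2k_0]$ contributes at most
$$Ck_0^{M+1}\int_0^{k_0}\frac{\min(k_0^{1-m},t)}t\,\rd t=O(k_0^{M+2-m}\log k_0)=O(1).\qed$$

\end{document}
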